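\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\lco}{\widehat{\mathit{co}}\mathscr{A}}
\newcommand{\rH}{\widetilde{H}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\demph}[1]{\textsl{#1}}

\begin{document}

\title{Higher convexity of coamoeba complements by path lifting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 Nisse and Sottile proved that the closed lifted coamoeba of a variety of
 codimension $k{+}1$ has $k$-convex complement.
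 We give a short proof that uses covering spaces and winding numbers in place of
 tropical geometry and intersection theory.
 Their theorem on nonarchimedean coamoebas follows from it.
\end{abstract}

\maketitle

\section*{Introduction}

The logarithms of the points of an algebraic variety $V\subset(\C^\times)^n$ form an
analytic subset of $\C^n$.
Their real parts make up the amoeba of $V$.
Their imaginary parts, read modulo $2\pi$, make up the coamoeba, and the closure in
$\R^n$ of the set of imaginary parts is the lifted coamoeba.
This note concerns the topology of the complement of the lifted coamoeba.

When $V$ is a hypersurface, each component of that complement is convex.
This is a result of Nisse~\cite{Ni09}, parallel to one of Gelfand, Kapranov, and
Zelevinsky for amoebas~\cite{GKZ}.
Passare derived it in a few lines from Bochner's tube theorem, applied to the
reciprocal of a defining polynomial (see~\cite[\S2]{FJ}).

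The appropriate notion in higher codimension is due to Gromov~\cite{Gromov} and
Henriques~\cite{He04}.
Call $X\subset\R^n$ \demph{$k$-convex} when the natural map
$\rH_k(L\cap X)\to\rH_k(X)$ of reduced integral homology groups is injective for each
affine plane $L$ of dimension $k{+}1$.
Henriques conjectured that amoeba complements are $k$-convex in codimension $k{+}1$, and
showed that the kernel contains no nonzero nonnegative class.
Bushueva and Tsikh~\cite{BT12} settled the case of complete intersections.
The analogous statement for balanced polyhedral complexes holds for curves and
hypersurfaces~\cite{NStrop}, but Adiprasito and Babaee~\cite{AB} showed that it fails in
general.

For coamoebas, Nisse and Sottile~\cite{NSconv} proved $k$-convexity in every codimension
$k{+}1$.
Theirs is the only earlier proof that we know.
They show that a nontrivial cycle in $L$ is linked with the shell, an arrangement of
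affine spaces in the lifted coamoeba that comes from the maximal cones of the tropical
variety.
To reach the shell they split a chain into positive and negative parts, use intersection
numbers to find a point of the phase limit set~\cite{NSphase}, and then descend through
initial varieties and their torus quotients.
Forsg{\aa}rd and Johansson~\cite[\S2]{FJ} have a similar descent for hypersurfaces.

We keep the idea of linking the cycle with a subset of the coamoeba of dimension
$d=\dim V$.
Our observation is that this subset need not be flat.
The graph of any continuous map $\R^d\to\R^{k+1}$ will do, and such graphs are easy to
find.
A general projection makes $V$ a covering space of $(\C^\times)^d$ away from a
hypersurface, and some compact torus $\{|z_j|=e^{r_j}\}$ misses that hypersurface.
In logarithmic coordinates this torus is a copy of $\R^d$, so the sheets above it are
graphs.
Lifting one path selects a sheet that is linked with the given cycle.
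Since only one sheet is used, no cancellation can occur and positivity plays no role.

Section~\ref{S:prelim} contains two standard facts, with proofs.
Section~\ref{S:main} proves the theorem of Nisse and Sottile, and Section~\ref{S:na}
derives its nonarchimedean version.

\section{Preliminaries}\label{S:prelim}

Varieties are closed algebraic subsets of $(\C^\times)^n$.
As in~\cite{NSconv}, they may be reducible but have pure dimension.
Throughout, $n=d+k+1$, and we write points of $\C^n=\C^d\times\C^{k+1}$ as $(u,v)$ and
points of $\R^n=\R^d\times\R^{k+1}$ as $(x,y)$.
Topological terms refer to the Euclidean topology unless we say otherwise.

\subsection{Coamoebas and projections}
Let $\exp\colon\C^n\to(\C^\times)^n$ be the coordinatewise exponential.
For a variety $V$, set
\[
   \widehat{V}\ :=\ \exp^{-1}(V)
   \qquad\mbox{and}\qquad
   \lco(V)\ :=\ \overline{\Im\widehat{V}}\ \subset\ \R^n\,.
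\]
The second set is the \demph{lifted coamoeba} of $V$.
(It is scaled by $1/2\pi$ in~\cite{NSconv}, which does not affect $k$-convexity.)

A nonempty Zariski open subset of an irreducible variety is
dense~\cite[Th.~2.33]{Mumford}, and the preimage of a dense subset of $V$ is dense in
$\widehat{V}$, because $\exp$ is a local homeomorphism.
In particular, the smooth points of $\widehat{V}$ are dense.

\begin{proposition}\label{P:cover}
 Let $V$ be irreducible of dimension $d$, with dominant projection
 $V\to(\C^\times)^d$ to the first $d$ coordinates.
 There is a nonzero Laurent polynomial $h$ in $d$ variables such that the projection is a
 finite covering map over $\{h\neq0\}$.
\end{proposition}

\begin{proof}
 Let $R$ be the coordinate ring of $(\C^\times)^d$ and $K$ its fraction field.
 The finite extension $\C(V)/K$ has a primitive element $t\in\C[V]$, with monic minimal
 polynomial $F$.
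 Write finitely many generators of $\C[V]$ as polynomials in $t$ over $K$.
 Choose $h$ so that $R[1/h]$ contains their coefficients, the coefficients of $F$, and
 the inverse of the discriminant of $F$.
 Then $\C[V][1/h]\simeq R[1/h][\tau]/(F(\tau))$.
 Over $\{h\neq0\}$, this identifies $V$ with the variety of roots of a monic polynomial
 whose roots are all simple.
 That is a covering space, by the implicit function theorem.
\end{proof}

\subsection{Winding numbers}
By a $k$-cycle we mean a reduced singular cycle with integer coefficients.
Let $c$ be a $k$-cycle in $\R^{k+1}$, and let $|c|$ be its support, which is compact.
For $q\notin|c|$, the \demph{winding number} $w(c,q)$ is the class in
$\rH_k(\R^{k+1}\sm\{0\})\simeq\Z$ of the image of $c$ under $y\mapsto y-q$.
It depends only on the class of $c$ in $\R^{k+1}\sm\{q\}$, and it is locally constant in
$q$ by homotopy invariance.
Hence the \demph{inside} of $c$,
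\[
    D(c)\ :=\ \{q\in\R^{k+1}\sm|c| \mid w(c,q)\neq 0\}\,,
\]
is open, and a path cannot leave it without meeting $|c|$.
The next lemma is a form of~\cite[Lemma~2.7]{He04}.

\begin{lemma}\label{L:inside}
 Let $c$ be a $k$-cycle in an open set $U\subset\R^{k+1}$.
 If $c$ is not a boundary in $U$, then $D(c)$ contains a point that is not in $U$.
\end{lemma}

\begin{proof}
 Triangulate $\R^{k+1}$ so finely that the closed simplices meeting $|c|$ lie in $U$.
 In their union, $c$ is homologous to a simplicial cycle, which has the same winding
 numbers as $c$ outside $U$.
 So we may assume that $c$ is simplicial.
 Then $c=\partial\sum m_\sigma\sigma$, a finite sum over distinct $(k{+}1)$-simplices with
 all $m_\sigma\neq0$.
 As $c$ is not a boundary in $U$, one of these simplices $\sigma$ contains a point
 $q\notin U$.
 The winding number of $c$ is $\pm m_\sigma$ on the interior of $\sigma$ and is constant
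 near $q$, so $q\in D(c)$.
\end{proof}

\section{Higher convexity of the complement}\label{S:main}

We begin with a statement in convenient coordinates, whose proof is in
Subsection~\ref{SS:proof}.
For $b\in\R^d$, let $b\times c$ be the image of a cycle $c$ under $y\mapsto(b,y)$.

\begin{lemma}\label{L:graph}
 Let $V$ be irreducible of dimension $d$, with dominant projection to the first $d$
 coordinates.
 Let $B\subset\R^d$ be an open ball with center $b$, and let $c$ be a $k$-cycle in
 $\R^{k+1}$.
 If $\lco(V)$ is disjoint from $B\times|c|$ and meets $B\times D(c)$, then $b\times c$ is
 not a boundary in $\R^n\sm\lco(V)$.
\end{lemma}

The theorem follows by tilting a given plane until it is rational and general, a step
modeled on~\cite[Lemma~3.6]{He04} and its use in~\cite{NSconv}.

\begin{theorem}[Nisse--Sottile]\label{T:main}
 For every variety $V\subset(\C^\times)^n$ of pure codimension $k{+}1$, the set
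 $X=\R^n\sm\lco(V)$ is $k$-convex.
\end{theorem}

\begin{proof}
 Let $L$ be an affine $(k{+}1)$-plane and $\gamma$ a $k$-cycle in $L\cap X$ that is not a
 boundary there.
 We must show that $\gamma$ is not a boundary in $X$.
 We may assume $d\geq1$, as otherwise $L=\R^n$.

 Write $L=T_0(\{b\}\times\R^{k+1})$ and $\gamma=T_0(b\times c)$, with $T_0\in GL_n(\R)$
 and $b\in\R^d$.
 Choose an open ball $B$ with center $b$ such that $T_0(\overline{B}\times|c|)\subset X$.
 By Lemma~\ref{L:inside} for $U=\{y\mid T_0(b,y)\in X\}$, the open set $T_0(B\times D(c))$
 meets $\lco(V)$.
 It therefore contains $\Im\zeta$ for some smooth point $\zeta$ of $\widehat{V}$.
 Consider three conditions on $T\in GL_n(\R)$:
 \begin{enumerate}
  \item[(i)] $T(\overline{B}\times|c|)\subset X$;
  \item[(ii)] $T^{-1}(\Im\zeta)\in B\times D(c)$;
  \item[(iii)] $T(\{0\}\times\C^{k+1})$ is complementary to the tangent space of
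        $\widehat{V}$ at $\zeta$.
 \end{enumerate}
 The first two are open, so they hold on a ball about $T_0$ in $GL_n(\R)$.
 The third is the nonvanishing of a determinant, which is a polynomial in the entries of
 $T$.
 This polynomial is nonzero at some complex matrix, so it cannot vanish at every rational
 matrix in the ball.
 Fix a rational $T$ in the ball that satisfies (iii).
 By (i), the segment from $T_0$ to $T$ gives a homotopy in $X$ from $\gamma$ to
 $T(b\times c)$.
 It remains to show that $b\times c$ is not a boundary in $T^{-1}X$.

 Multiplying $T$ by a positive integer and shrinking $b$, $B$, and $c$ by the same
 factor, we may assume that $T$ has integer entries.
 It then defines a monomial map $\varphi$ of $(\C^\times)^n$ with
 $\varphi\circ\exp=\exp\circ\,T$, so that $T^{-1}\widehat{V}=\exp^{-1}(\varphi^{-1}V)$.
 Let $W$ be the irreducible component of $\varphi^{-1}V$ through the smooth point
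 $\exp(T^{-1}\zeta)$.
 It has dimension $d$, and by (iii) its projection to the first $d$ coordinates is a
 local isomorphism at that point, hence dominant.
 The set $\lco(W)$ is disjoint from $T^{-1}X$.
 It misses $B\times|c|$ by (i) and meets $B\times D(c)$ by (ii).
 By Lemma~\ref{L:graph}, $b\times c$ is not a boundary in $\R^n\sm\lco(W)$, and so it is
 not a boundary in the subset $T^{-1}X$.
\end{proof}

\subsection{Proof of Lemma~\ref{L:graph}}\label{SS:proof}
Take $h$ from Proposition~\ref{P:cover}, and set
\[
   \Omega\ :=\ \{u\in\C^d\mid h(e^u)\neq0\}
   \qquad\mbox{and}\qquad
   \Omega_B\ :=\ \{u\in\Omega\mid \Im u\in B\}\,.
\]
We use three properties of these sets.

\smallskip
(a) \emph{The projection $\widehat{V}\to\C^d$ is a covering map over $\Omega$.}
For $u$ in a small ball in $\Omega$, the points of $V$ above $e^u$ are $(e^u,f_j(u))$, for
finitely many continuous maps $f_j$ to $(\C^\times)^{k+1}$ with disjoint graphs.
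Above this ball, $\widehat{V}$ is the disjoint union of the graphs of all branches of the
$\log f_j$.

\smallskip
(b) \emph{The set $\Omega$ contains $r+i\R^d$ for some $r\in\R^d$.}
Write $h(e^u)=\sum a_\alpha e^{\alpha\cdot u}$, and choose $r$ so that the numbers
$\alpha\cdot r$ are distinct.
On $r+i\R^d$ the terms have constant absolute values $|a_\alpha|e^{\alpha\cdot r}$.
After replacing $r$ by a large multiple, one of these exceeds the sum of the others.

\smallskip
(c) \emph{The set $\Omega_B$ is path connected.}
The complex line through two of its points meets $\R^d+iB$ in a convex open subset of
that line.
The zeroes of $h(e^u)$ on the line are isolated, so a path can avoid them.

\smallskip
Since $V$ is irreducible and projects dominantly, the points of $\widehat{V}$ above
$\Omega$ are dense in $\widehat{V}$.
As the open set $B\times D(c)$ meets $\lco(V)$, there is thus a point
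$(u_0,v_0)\in\widehat{V}$ with $u_0\in\Omega_B$ and $\Im v_0\in D(c)$.
By (b) and (c), there is a path $u_t$ in $\Omega_B$ from $u_0$ to $u_1:=r+ib$.
By (a), it lifts to a path $(u_t,v_t)$ in $\widehat{V}$ starting at $(u_0,v_0)$.
The point $(\Im u_t,\Im v_t)$ lies in $\lco(V)$ and $\Im u_t\in B$, so $\Im v_t$ never
meets $|c|$.
Therefore $\Im v_1\in D(c)$.

The space $r+i\R^d$ is simply connected, so over it the covering (a) has a continuous
section $r+ix\mapsto(r+ix,\,v(x))$ with $v(b)=v_1$.
The graph of
\[
    s\ \colon\ \R^d\ \longrightarrow\ \R^{k+1}\,,\qquad s(x)\ :=\ \Im v(x)\,,
\]
lies in $\lco(V)$.
Hence $(x,y)\mapsto y-s(x)$ is a continuous map
\[
    \R^n\sm\lco(V)\ \longrightarrow\ \R^{k+1}\sm\{0\}\,.
\]
It sends the class of $b\times c$ to $w(c,s(b))=w(c,\Im v_1)\neq0$, and so $b\times c$ is
not a boundary.
\qed

\begin{example}
 For the line $z_2=1+z_1$ in $(\C^\times)^2$ we may take $h=1+z_1$ and any $r\neq0$.
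 Up to multiples of $2\pi$,
 \[
    s(x)\ =\ \begin{cases}
               \arg(1+e^{r+ix})      &\mbox{if } r<0\,,\\
               x+\arg(1+e^{-r-ix})   &\mbox{if } r>0\,,
             \end{cases}
 \]
 where $\arg$ is the principal value.
 As $r\to-\infty$ and $r\to+\infty$, these graphs tend to the lines $y=0$ and $y=x$, which
 belong to the lifted shell used in~\cite{NSconv}.
 Our proof stops at a finite value of $r$.
\end{example}

\begin{remark}
 Property (b) is the familiar fact that the amoeba of a hypersurface is not all of
 $\R^d$~\cite[Ch.~6]{GKZ}.
 It is the only step that treats real and imaginary parts differently.
 The same argument for amoebas would require a point outside the coamoeba of $\{h=0\}$, and
 there need not be one when $d\geq2$.
 Our path lifting has a one-variable precedent in~\cite[\S3]{FJ}, where the argument of a
 moving root is trapped between two points outside the coamoeba.
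\end{remark}

\section{Nonarchimedean coamoebas}\label{S:na}

Let $\K$ be a complete nonarchimedean valued field with divisible value group $\Gamma$ and
residue field $\C$, and fix a section of the valuation.
A variety $V\subset(\K^\times)^n$ has a tropical reduction
$\mathrm{in}_wV\subset(\C^\times)^n$ for each $w\in\Gamma^n$.
The union of their coamoebas is the \demph{nonarchimedean coamoeba} of $V$, and we lift it
by taking its preimage in $\R^n$.
As in~\cite{NSconv}, we use the following known description; see~\cite{NSna}, and
see~\cite{MS} for the dimension of tropical reductions.

\begin{proposition}\label{P:na}
 A variety $V\subset(\K^\times)^n$ of pure codimension $k{+}1$ has finitely many distinct
 nonempty tropical reductions, each of pure codimension $k{+}1$, and the union of their
 coamoebas is closed.
\end{proposition}

\begin{theorem}[Nisse--Sottile]
 If $V\subset(\K^\times)^n$ has pure codimension $k{+}1$, then its lifted nonarchimedean
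 coamoeba has $k$-convex complement.
\end{theorem}

\begin{proof}
 By Proposition~\ref{P:na}, the union $W$ of the tropical reductions is a complex variety
 of pure codimension $k{+}1$, and the lifted nonarchimedean coamoeba of $V$ is $\lco(W)$.
 Apply Theorem~\ref{T:main} to $W$.
\end{proof}

\end{document}
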